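# Loop Current after a Mott–Superfluid Quench in a Ring of Josephson Junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring of $N$ Josephson junctions is driven out of the Mott state by a linear ramp $G=t/\tau_Q$ with $\tau_Q\ll1$. The adiabatic-impulse argument predicts a loop current with dispersion $\tau_Q^{-1/6}G^{-1/4}$. We prove that the exact quantum dynamics obeys different laws, uniformly in the final $G$. For every $N\ge5$ the dispersion stays of order one. For $N=3$ it is, up to logarithms, $\tau_Q^{-1/3}G^{-1/2}$ with a weak flux and $\tau_Q^{-1/2}G^{-3/4}$ without flux. In the last case a phonon circulation of order $\tau_Q^{-1/3}$ is frozen in. For long rings we show that the $\tau_Q^{-1/6}$ law for the phases, if it holds for a high moment, forces a current of order $\sqrt N$ independent of $\tau_Q$.

&nbsp;

A ring that becomes superfluid in a finite time can be left carrying a current. Distant parts choose their phases independently [1], and the mismatch accumulates around the loop as a random walk whose step depends on the quench rate [2]. This is the Kibble-Zurek mechanism.

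Dziarmaga, Smerzi, Zurek and Bishop [3] applied this reasoning to the Mott transition in a Josephson ring. They treated the state as frozen until $G\simeq\tau_Q^{-2/3}$ and as a set of adiabatic oscillators afterwards. For the dispersions of the phase differences and of the current $J$ they obtained

$$\Delta\phi\sim a\equiv\tau_Q^{-1/6}G^{-1/4},\qquad \Delta J\sim\sqrt N\,a. \tag{1}$$

Their three-site simulations collapse as functions of $\tau_Q^{2/3}G$. This identifies the scaling variable but does not fix the power of $a$.

Later simulations in the truncated Wigner approximation support the law for the phases and the energy [4,5]. The work closest to ours is by Dziarmaga, Tylutki and Zurek [6]. Within the same approximation they found that the winding number of a long ring saturates, and they explained this by a thermal freeze-out. These studies use classical trajectories over finite times, and they do not give the current of a ring too small to trap a winding.

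In this Letter we find the exponent of $\Delta J$ in the full quantum problem, for every ring size and flux apart from two marginal cases. Besides proving the saturation, we obtain two new exponents. In none of these cases is the exponent $1/6$.

**Josephson ring.** We use the quantum phase model of Ref. [3], with $N\ge3$ sites and a flux $|\Phi|\le\pi$:

$$i\partial_t\Psi=\Big(\tfrac12\sum_l n_l^2+GV\Big)\Psi,\qquad V=\sum_l(1-\cos\theta_l). \tag{2}$$

Here $n_l=-i\partial/\partial\phi_l$, $\theta_l=\phi_{l+1}-\phi_l+\Phi/N$ and $G=t/\tau_Q$. The initial Mott state is $\Psi=1$, with the measure on the phases normalized to one. The observables are

$$J=\sum_l\sin\theta_l,\qquad M=\sum_l(n_l+n_{l+1})\sin\theta_l. \tag{3}$$

At large filling $n$, the angular momentum of Ref. [3] has the formal expansion $(2n+1)J+M+O(1/n)$, up to a sign.

At a critical point of $V$ all $\sin\theta_l$ agree, so each $\theta_l$ is $\beta$ or $\pi-\beta$ with $|\beta|\le\pi/2$. The Hessian is $\cos\beta\sum_l\pm\delta\theta_l^2$, restricted to $\sum_l\delta\theta_l=0$. It is degenerate only if $\cos\beta=0$ or exactly half the signs are negative. Both possibilities are excluded when

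$$\Phi\not\equiv\pm N\pi/2\pmod{2\pi}. \tag{4}$$

Any negative sign gives an unstable direction. Under (4), the local minima are therefore exactly the *twisted states* $x_w$, in which every $\theta_l$ equals $\beta_w=(\Phi+2\pi w)/N$ with $|\beta_w|<\pi/2$. These states are nondegenerate minima even without (4), and they carry the currents $J_w=N\sin\beta_w$. Let $\delta\phi$ be the distance to the nearest $x_w$, and put $\delta J=J-J_w$ for that $w$.

We measure time by the accumulated plasma phase $u$, and define

$$u=\tfrac23\tau_QG^{3/2}=\tfrac23a^{-6},\qquad h=G^{-1/2}=\Big(\frac{2\tau_Q}{3u}\Big)^{1/3},\qquad \gamma=\frac1{3u}. \tag{5}$$

Let $\ell=\ln(1/\tau_Q)$. We write $A\approx a^k$ if both of the following hold:

- $A\le C\ell^Ca^k$ for all $u\ge1$.
- The average of $A$ over $[u,u+T_0]$ is at least $ca^k$ for all $u\ge u_0$.

The average covers a fixed number of plasma periods.

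*Theorem 1.* There are positive constants $c,C,T_0,u_0,\tau_0$, depending only on $N$ and $\Phi$, such that the following holds for $\tau_Q\le\tau_0$.

(a) If $N\pi/2+|\Phi|>2\pi$, and in particular if $N\ge5$, then $c\le\Delta J\le N$ for all $u\ge1$.

(b) If $N=3$ and $0<|\Phi|<\pi/2$, then $\Delta J\approx a^2=\tau_Q^{-1/3}G^{-1/2}$.

(c) If $N=3$ and $\Phi=0$, then $\Delta J\approx a^3=\tau_Q^{-1/2}G^{-3/4}$. Moreover, $c\tau_Q^{-1/3}\le\Delta M\le C\ell^C\tau_Q^{-1/3}$ for all $u\ge u_0$.

(d) Under (4), $\|\delta\phi\,\Psi\|\approx a$. If also $N\pi/2+|\Phi|>2\pi$, then $\|\delta J\,\Psi\|\approx a^2$.

The second result is conditional, but its constants do not depend on $N$.

*Theorem 2.* Let $\Phi=0$ and $\tau_Q\le1$. Suppose that the phase law in (1) holds for one high moment,

$$\langle(1-\cos\theta_l)^{60}\rangle\le Ka^{120}\qquad(1\le u\le U). \tag{6}$$

Then $c\sqrt N\le\Delta J\le C\sqrt N$ whenever $N\ge C$ and $CN\le u\le U$. The constants $c,C>0$ depend only on $K$.

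The range $u\gg N$ is the one in which all phonons are adiabatic, as assumed in Ref. [3]. The rest of the Letter proves the two theorems.

**Semiclassical form of the quench.** Let $x$ denote the phases modulo a common rotation, a point of a flat torus. Equation (2) becomes

$$ih\,\partial_u\Psi=H\Psi,\qquad H=\tfrac12p^2+V,\qquad p=-ih\nabla, \tag{7}$$

with $h'=-\gamma h$. The Heisenberg derivative $DA=\partial_uA+(i/h)[H,A]$ satisfies $DH=-\gamma p^2$. The classical motion has a vanishing friction [7],

$$x''+\gamma x'+\nabla V=0,\qquad x'(0)=0. \tag{8}$$

We use Weyl quantization $\hat b={\rm Op}(b)$ of symbols of polynomial growth in $p$, and the following standard facts [8].

- Up to $O(h)$, products of operators quantize products of symbols, and $D\hat b$ quantizes the derivative of $b$ along (8). Over bounded times, symbols are transported by the classical flow (Egorov's theorem).
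- Inequalities between symbols hold for the operators up to $O(h)$ (the sharp Gårding inequality).
- For a symbol $f$, the operators $f(H)$ and $u\partial_uf(H)$ are pseudodifferential, with leading symbols $f(H)$ and $-\frac13p^2f'(H)$.

Each remainder involves finitely many derivatives of the symbols and is $O(h^\infty)$ away from their supports. Since $h\le u^{-1/3}$, an $O(h^\infty)$ term decays faster than any power of $u$.

Let $\psi_\chi$ be the solution with a smooth real initial value $\chi$ that does not depend on $\tau_Q$. Thus $\Psi=\psi_1$. In the time $t/\tau_Q^{1/3}$, Eq. (2) is semiclassical with Planck constant $\tau_Q^{1/3}$. Egorov's theorem gives, at each fixed $u$,

$$\langle\psi_{\tilde\chi},\hat b\,\psi_\chi\rangle=\int\tilde\chi\chi\; b\big(x(u),x'(u)\big)\,dx(0)+O(\tau_Q^{1/3}). \tag{9}$$

Also, $uD(1+H)^m$ equals $-\frac{2m}3(1+H)^m$ plus an operator whose form is bounded by $C(1+H)^{m-1}$. Induction on $m$ gives

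$$\langle(1+H)^m\rangle\le C_m\qquad(u\ge1). \tag{10}$$

**Rings with several twisted states.** Choose a cutoff $0\le\zeta\le1$ with small support, equal to one near $x_w$. Choose a nonincreasing $0\le f\le1$, equal to one near $V(x_w)$, whose support lies strictly below the values of $V$ on ${\rm supp}\,\nabla\zeta$. Put $\Pi_w=\zeta f(H)\zeta$.

Then $[H,\Pi_w]=O(h^\infty)$, and the leading symbol of $u\partial_u\Pi_w$ is nonnegative. Hence $D\Pi_w\ge-C(h/u+h^4)$. Integration gives, for all $u\ge1$,

$$\langle\Pi_w\rangle(u)\ge\langle\Pi_w\rangle(1)-C\tau_Q^{1/3}. \tag{11}$$

This bound includes all losses by tunneling.

The classical energy decreases, so trajectories that start close to $x_w$ stay where the symbol of $\Pi_w$ equals one. By (9) and (11), the phases lie in ${\rm supp}\,\zeta$ with probability at least $c$ for all $u\ge1$.

The condition in (a) says that there are at least two twisted states. Their currents differ, so for small supports $\Delta J\ge c$. This proves (a). For the rest of Theorem 1 we assume (4).

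**Escape from saddles.** We show that no state can stay near an unstable equilibrium much longer than $\ln(1/h)$. The device of quantizing the defining functions of invariant manifolds comes from work on normally hyperbolic trapping [9]. A related exclusion of unstable classical channels appears in Ref. [10].

Let $0\le\chi_0\le1$ be a phase-space cutoff with small support, equal to one near the unstable equilibria. Let $T/\ln(1/h)$ lie in $[C_0,2C_0]$ for a large constant $C_0$, and let $u\ge2T$. We claim that every solution of (7) obeys

$$\|\psi\|^2\le CT\int_{u-T}^{u+T}\|(1-\hat\chi_0)\psi\|^2\,du'. \tag{12}$$

Treat $\gamma$ as an extra coordinate, with $\gamma'=-3\gamma^2$. It is small throughout the window. At each unstable equilibrium, the center-stable manifold theorem [11] gives a locally invariant manifold, of any prescribed finite smoothness, tangent to the nonexpanding subspace. Write it as $A^+_i(x,p,\gamma)=0$. The linear part of $A^+_i$ is $\Omega_ix_i+p_i$, where $x_i$ are the unstable normal coordinates and $\Omega_i>0$ their growth rates. Similarly, the center-unstable manifold is $A^-_i=0$, with linear parts $\Omega_ix_i-p_i$. Cut these functions off outside a fixed neighborhood, and add the functions belonging to different equilibria.

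By invariance, the vector $A^+$ composed with the backward unit-time flow equals $BA^+$ on ${\rm supp}\,\chi_0$. The matrix $B$ is close to ${\rm diag}(e^{-\Omega_i})$.

Let $U_j$ propagate from $u+j$ to $u+j+1$. Put $n=\lfloor T\rfloor-1$ and $S_j=\hat\chi_0U_{n-1}\cdots\hat\chi_0U_j$. Then $\|S_j\|\le(1+Ch)^n\le2$, and Egorov's theorem gives

$$\hat\chi_0U_j\hat A_i^+=\sum_k\hat A^+_k\,{\rm Op}(\chi_0B_{ik})\,U_j+O(h).$$

The numbers $d_j=\max_i\|S_j\hat A^+_i\|$ therefore satisfy $d_j\le(1-c)d_{j+1}+Ch$. For large $C_0$ this gives $d_0\le Ch$.

Normalize $\psi$, and put $\eta=\sum_{|j|\le n}\|(1-\hat\chi_0)\psi(u+j)\|$. Define $\psi_+=S_0^\dagger\psi(u+n)$, and define $\psi_-$ in the same way from the backward evolution. Telescoping the products, we get

$$\|\psi_\pm-\psi(u)\|\le2\eta,\qquad\|\hat A_1^\pm\psi_\pm\|\le Ch.$$

The contraction $R=(1+i\hat A_1^+/\sqrt h)^{-1}$ satisfies

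$$[\hat A_1^-,R]=\sqrt h\,R\,\mathcal C R,\qquad \mathcal C=(i/h)[\hat A_1^+,\hat A_1^-].$$

The expectation of the left side in $\psi_-$ is $O(h)$. Both $R$ and $R^\dagger$ move $\psi_+$ by $O(\sqrt h)$, so $R\psi_-$ and $R^\dagger\psi_-$ equal $\psi+O(\eta+\sqrt h)$. Hence $\langle\psi,\mathcal C\psi\rangle=O(\eta+\sqrt h)$.

On ${\rm supp}\,\chi_0$ the symbol of $\mathcal C$ is close to $2\Omega_1$, so also $\langle\psi,\mathcal C\psi\rangle\ge c-C(\eta+h)$. Thus $\eta\ge c$. The Cauchy-Schwarz inequality and an average over shifts of $u$ in $[0,1]$ give (12).

**Capture by the twisted states.** Let $b$ be a symbol that vanishes near the stable equilibria $(x_w,0)$. We show that for every $k$

$$\|\hat b\,\psi_\chi\|^2\le C\ell^Cu^{-k}\qquad(u\ge1). \tag{13}$$

Since $\ln(1/h)\le C(\ell+\ln u)$ and $k$ is arbitrary, we may replace $\ell$ by $\ln(1/h)$. The case $k=0$ is (10). We assume the bound for some $k$ and all $b$, and prove it for $k+\frac13$.

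Fix a final time $U$ and put $T=C_0\ln(1/h(U))$. If $U\le4T^2$, the claim follows from (10). Otherwise we work on $\sqrt U\le u\le U$, where (12) applies. Write $e$ for any term of size $O(T^Cu^{-k-1/3})$. By the induction hypothesis, a remainder of order $hT^C$ or $T^C/u$ supported away from the stable equilibria contributes only $e$.

Let $\Theta$ be the leading symbol of $\hat\Theta=1-\sum_w\Pi_w$, with the cutoffs so small that $\Theta=1$ on ${\rm supp}\,b$. Note that $p\cdot\partial_p\Theta\ge0$. With $E_j$ the critical values of $V$ and $\Gamma$ a large constant, define

$$\frac1{\kappa(E)}=\sum_j\big[(E-E_j)^2+T^{-4}\big]^{-1/2},\qquad F(E)=\exp\Big(\Gamma\int_0^E\frac{dE'}{\kappa(E')}\Big).$$

The function $F$ is a symbol with seminorms $O(T^C)$, and $F(H)\Theta^2\ge c|b|^2$ for large $\Gamma$. Put

$$y=\langle\hat\Theta F(H)\hat\Theta\rangle,\qquad\langle g\rangle_F=\langle{\rm Op}(gF'(H)\Theta^2)\rangle,\qquad\rho=p^2+|\nabla V|^2.$$

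A bar denotes the average over $[u-T,u+T]$. The following four estimates hold, with the displayed constants $C$ independent of $\Gamma$:

$$\begin{aligned}
uy'&\le-\tfrac13\langle p^2\rangle_F+e,\\
\langle\rho\rangle_F&\le C\langle p^2\rangle_F-2\langle p\cdot\nabla V\rangle_F'+e,\\
\Gamma y&\le C\langle\rho\rangle_F+T^{-2}\langle1\rangle_F+e,\\
\langle1\rangle_F&\le CT^2\,\overline{\langle\rho\rangle_F}+e.
\end{aligned}\tag{14}$$

- The first uses $[H,\hat\Theta]=O(h^\infty)$ and the sign of $p\cdot\partial_p\Theta$.
- The second follows from $(p\cdot\nabla V)'=p\cdot V''p-|\nabla V|^2-\gamma p\cdot\nabla V$.
- The third uses $\Gamma F=\kappa F'$ and $\kappa(H)\le\min_j|H-E_j|+T^{-2}\le C\rho+T^{-2}$. The last inequality holds because the critical points are nondegenerate.
- For the fourth, ${\rm Op}(\sqrt{F'}\,\Theta)\psi_\chi$ differs from an exact solution by $O(T^Cu^{-k/2-1/3})$ within the window. Apply (12), and use $(1-\chi_0)^2\le C\rho$ on ${\rm supp}\,\Theta$.

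Both $y$ and $\langle1\rangle_F$ vary by only $e$ within a window. Averaging (14) gives

$$\Gamma\bar y\le-C_1u\bar y'-C_2\bar q'+e,\qquad q=\langle p\cdot\nabla V\rangle_F .$$

So $z=\bar y+C_2\bar q/(C_1u)$ satisfies $z=y+e$ and $C_1uz'\le-\Gamma z+e$. Choose $\Gamma>2C_1(k+1)$ and integrate from $\sqrt U$, where $z=O(T^C)$. The result is $y(U)=O(T^CU^{-k-1/3})$, which completes the induction.

**Adiabatic stage.** Let $V_*$ be a smooth function that equals $V-V(x_w)$ near each $x_w$ and is positive elsewhere. Put $H_*=\frac12p^2+V_*$. Let $\mathcal O_k$ denote finite sums, with bounded coefficients, of products of at least $k$ factors. Each factor is a component of $p$, or $\sqrt h$, or a smooth function vanishing at all $x_w$. We claim that

$$\|A\psi_\chi\|\le C\ell^Cu^{-k/6}\qquad(A\in\mathcal O_k). \tag{15}$$

We also claim that the factor $\ell^C$ can be dropped for $k\le14$ if $\chi$ is supported close enough to one $x_w$. We call such a $\chi$ *trapped*.

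The uncertainty relation gives $H_*\ge ch$. Together with

$$H_*^2=\tfrac14p^4+V_*^2+p\cdot V_*p-\tfrac12h^2\nabla^2V_*,$$

this bounds any product of two factors, acting on $\psi$, by $C\|H_*\psi\|$. Since $[H_*,\mathcal O_k]\subset h\mathcal O_k$, induction gives for even $k$

$$\|A\psi\|^2\le C\nu_k,\qquad\nu_k=\langle H_*^k(1+H_*)^j\rangle, \tag{16}$$

with $j$ large enough. For odd $k$, the Cauchy-Schwarz inequality replaces $\nu_k$ by $(\nu_{k-1}\nu_{k+1})^{1/2}$.

Let $A_0$ be the symmetrized product $(x-x_w)\cdot p$, cut off near each $x_w$. Put $I=H_*+\gamma A_0/2$. Direct differentiation gives

$$DA_0=p^2-2V_*-\gamma A_0+\mathcal O_3,\qquad DI=-\gamma I+\gamma\mathcal O_3+\gamma^2\mathcal O_2+\mathcal T, \tag{17}$$

where the coefficients of $\mathcal T$ vanish near all $x_w$.

Fix a small $E>0$. By (13), the terms containing $\mathcal T$ and the contributions of the spectral region $H_*\ge E$ are $O(\ell^Cu^{-k})$ for every $k$. Up to such negligible terms, for even $m$ and large $u$, the quantity $y=\langle I^m\rangle$ is comparable to $\nu_m$, and

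$$uy'\le-\tfrac m3y+C\nu_m^{3/4}\nu_{m+2}^{1/4}+C\nu_m/u,\qquad\nu_{m+2}\le E^2\nu_m. \tag{18}$$

For small enough $E$ this gives $\nu_m\le C\ell^Cu^{-m/3+1/12}$. Insert this bound, for $m$ and $m+2$, back into (18). The error terms become $O(\ell^Cu^{-m/3-1/12})$, so $\nu_m\le C\ell^Cu^{-m/3}$. This is (15).

The logarithms entered only through the negligible terms. For $m\le16$, these involve symbols $b$ that vanish on one fixed neighborhood of the stable equilibria. Take $\Pi_w$ supported inside that neighborhood, and take ${\rm supp}\,\chi$ so small that $\langle1-\Pi_w\rangle\le C\tau_Q^{1/3}$ by (9) and (11). Then

$$\|\hat b\psi_\chi\|^2=\langle\hat b^\dagger\hat b\,\psi_\chi,(1-\Pi_w)\psi_\chi\rangle+O(h^\infty)\le C(1+\tau_Q^{1/6}\ell^C)u^{-k}.$$

The prefactor is bounded, which proves the claim for trapped $\chi$.

Now expand the current near $x_w$. Its linear term is $\cos\beta_w\sum_l\delta\theta_l$, which vanishes identically on a ring. What remains is

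$$\delta J=-\tan\beta_w\,V_*+O(\delta\phi^3). \tag{19}$$

We have $\delta\phi^2\le CV_*$, and in case (c) also $hM\in\mathcal O_2$. Equations (15) and (19) therefore give all the upper bounds in (b), (c) and (d).

**Quadratic current fluctuations.** For lower bounds we take a trapped $\chi$ and use the matrix elements $[A]=\langle\Psi,A\psi_\chi\rangle$. They obey $[A]'=[DA]$ and $[1]=\int\chi$. For $A\in\mathcal O_k$ with $k\le14$ we have $|[A]|\le Cu^{-k/6}$, with no logarithm.

By (17), $(u^{1/3}[I])'=O(u^{-7/6})$. On classical trajectories starting near $x_w$, the same two-step argument gives $(\ln u^{1/3}I)'=O(u^{-7/6})$. So $u^{1/3}I$ tends to a continuous function $I_\infty$ of the initial point, which vanishes only at $x_w$.

Choose $\chi$ with $\int\chi=0$ and $\int\chi I_\infty>0$. Apply (9) at a large fixed time, and then take $\tau_Q$ small. This keeps $u^{1/3}[H_*]$ close to $\int\chi I_\infty$ at all later times.

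Equation (17) also gives $V_*=\frac12H_*-\frac14DA_0+\mathcal O_3+\gamma\mathcal O_2$. The derivative term averages to $O(u^{-1/3}/T_0)$. Hence, for large $T_0$ and $u\ge u_0$,

$$\frac1{T_0}\int_u^{u+T_0}{\rm Re}\,[V_*]\,du'\ge cu^{-1/3}. \tag{20}$$

Since $|[V_*]|\le Cu^{-1/6}\|\delta\phi\,\Psi\|$, the lower bound on $\delta\phi$ follows.

In cases (a) and (b) we can take $\beta_w\ne0$. The weight of $\psi_\chi$ outside this well is $O(\tau_Q^{1/3})$. By (15) and the Cauchy-Schwarz inequality, that part contributes $o(1)u^{-1/3}$ to $[V_*]$ and $[\delta J]$ as $\tau_Q\to0$. Equations (19) and (20) then show that $|[\delta J]|$ averages to at least $cu^{-1/3}$. This completes (d).

In case (b) there is only one well. Since $[1]=0$, we have $|[\delta J]|=|[J-\langle J\rangle]|\le\|\chi\|\,\Delta J$. This proves (b).

**Three sites without flux.** The current is now cubic. In Euclidean coordinates on the plane $\sum_l\phi_l=0$, with a suitable polar angle $\vartheta$,

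$$V=\tfrac32|x|^2-\tfrac3{16}|x|^4+\tfrac1{960}|x|^6(10+\cos6\vartheta)+\dots,\qquad J=-\tfrac{\sqrt2}4|x|^3\cos3\vartheta+\dots$$

Put $H_2=\frac12(p^2+3|x|^2)$ and $\Lambda=x\wedge p$. Then $hM=\pm\sqrt3\,\hat\Lambda+\mathcal O_4$, and reflection of the ring gives $\langle J\rangle=\langle M\rangle=0$.

The current vanishes on invariant lines through the origin, so a lower bound on the energy is not enough. We will show that the weak sixfold anisotropy produces a lasting rotation. Specifically, there are open sets of initial points, arbitrarily close to the origin, on which the classical motion obeys

$$u\,H_2\Lambda^2\ge c\qquad\text{for all large }u. \tag{21}$$

*Classical motion.* Start at radius $r\ll1$ and angle $\vartheta_0$. Put $\epsilon=r^2u^{-1/3}$, $x=\sqrt\epsilon\,\xi$ and $\lambda=\xi\wedge\xi'=u^{1/3}\Lambda/r^2$. Equation (8) becomes Hamiltonian, with energy

$$\tfrac12|\xi'|^2+\epsilon^{-1}V(\sqrt\epsilon\,\xi)+\frac{5|\xi|^2}{72u^2}.$$

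Up to the time $u_r=r^{-5/2}$ the nonlinear correction is $O(\int\epsilon\,du)=O(r^{1/3})$. The quartic term exerts no torque, so $\lambda=O(\int\epsilon^2du)=o(r^2)$. At $u_r$ the motion is thus, up to $o(1)$, a linear oscillation along $\vartheta_0$ with a fixed amplitude $\xi_0>0$.

For $u\ge u_r$, three steps of averaging give a canonical map, equal to the identity up to $O(\epsilon)$, that brings the Hamiltonian to

$$H_2+\epsilon Z_4+\epsilon^2Z_6+\epsilon^3Z_8+\mathcal R .$$

Each $Z_j$ Poisson-commutes with $H_2$. On bounded sets the remainder is $O(\epsilon^4+\epsilon/u+u^{-2})$ in $C^1$, so its integral over $[u_r,\infty)$ is $o(r^2)$. In particular $H_2(\xi,\xi')$ is constant up to $o(1)$, and the orbit stays bounded.

Let $\vartheta$ now be the direction of the major axis of the harmonic ellipse, which is conjugate to $\lambda$. Averaging the expansion of $V$ gives

$$Z_4=\tfrac1{32}(\lambda^2-H_2^2),\qquad-\partial_\vartheta Z_6=g\sin6\vartheta+O(\lambda)+o(1),\qquad g=\frac{\xi_0^6}{512}. \tag{22}$$

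The second-order contribution of the quartic term to $Z_6$ is isotropic and drops out of $\partial_\vartheta Z_6$.

Set $u=r^{-6}v$ and $\lambda=r^2\mu$. By Gronwall's inequality, as $r\to0$ the motion converges uniformly on bounded intervals of $v$ to the solution of

$$\dot\vartheta=\tfrac1{16}v^{-1/3}\mu,\qquad\dot\mu=gv^{-2/3}\sin6\vartheta,\qquad\vartheta(0)=\vartheta_0,\quad\mu(0)=0. \tag{23}$$

For this pendulum, $\mathcal E=\frac1{32}v^{1/3}\mu^2-\frac g6(1-\cos6\vartheta)$ satisfies

$$\dot{\mathcal E}=\tfrac83\dot\vartheta^2\ge\frac{\mathcal E}{3v}.$$

Take $\vartheta_0$ small and positive. While $\vartheta\le\pi/12$, Eq. (23) gives $\dot\vartheta\ge c\vartheta_0$. So $\vartheta$ reaches $\pi/12$ at a time $v_*\le C/\vartheta_0$. By the Cauchy-Schwarz inequality, $\mathcal E$ has then gained at least $c/v_*\ge c\vartheta_0$. Since $\mathcal E(0)\ge-3g\vartheta_0^2$, we get $\mathcal E(v_*)>0$. It follows that $\mathcal E\ge cv^{1/3}$, and hence $\mu^2\ge\mu_0^2>0$, for all $v\ge v_*$.

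To reach infinite time at fixed $r$, use

$$32(Z_4+\epsilon Z_6+\epsilon^2Z_8)+H_2^2=\lambda^2+O(\epsilon).$$

This function Poisson-commutes with the Hamiltonian apart from $\mathcal R$. Its time derivative is therefore $O\big(|\epsilon'|+(|\lambda|+\epsilon)\|\mathcal R\|_{C^1}\big)$. After a fixed time $v_1$, the total change of $\lambda^2$ is at most $r^4(Cv_1^{-1/3}+o(1))$.

Take $v_1$ large and then $r$ small. Then $\lambda^2\ge r^4\mu_0^2/2$ at all later times. The estimates are uniform for $\vartheta_0$ in a small closed interval, which proves (21).

*Quantum motion.* We use the formal quantum Birkhoff normal form [12]. Give $x$ and $p$ weight one and $h$ weight two. A formal unitary conjugation then brings $H$ to $\hat H_2+Z$, with $[Z,\hat H_2]=0$. Because $V$ is even, only even weights occur, and the lowest term of $Z$ is the quantization of $Z_4$.

Undo the conjugation on $32Z+\hat H_2^2$, subtract a suitable multiple of $h^2$, truncate at weight ten, and cut off in $x$. This gives an operator $Q$ with

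$$Q=\hat\Lambda^2+\mathcal O_6,\qquad DQ=-2\gamma Q+\gamma\mathcal O_6+\mathcal O_{12},$$

where we used $\partial_u\hat\Lambda=-\gamma\hat\Lambda$. Together with (17), this yields $(u[IQ])'=O(u^{-7/6})$.

Choose a trapped $\chi\ge0$ supported where (21) holds. As before, apply (9) at a large fixed time and take $\tau_Q$ small. We obtain

$${\rm Re}\,[\hat H_2\hat\Lambda^2]\ge c/u\qquad(u\ge u_0). \tag{24}$$

Hence $|\langle hM\Psi,\hat\Lambda\hat H_2\psi_\chi\rangle|\ge c/u$. The second vector has norm $O(u^{-2/3})$, so $h\,\Delta M\ge cu^{-1/3}$. This is the lower bound on $\Delta M$.

For the current, write the harmonic motion as $x_1+ix_2=Ae^{i\sqrt3u}+\bar Be^{-i\sqrt3u}$. The third and first harmonics of the cubic part of $J$ have amplitudes proportional to $j_3=A^3+B^3$ and $3j_1=3(A^2\bar B+\bar AB^2)$. They satisfy

$$|j_3|^2-|j_1|^2=(|A|^2+|B|^2)(|A|^2-|B|^2)^2\propto H_2\Lambda^2 .$$

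So there is a cubic polynomial $P\propto{\rm Re}(j_3-j_1/3)$ such that the sextic part of $H_2\Lambda^2-JP$ has zero harmonic average. That part is then the harmonic time derivative of a sextic polynomial $B_6$. After quantization,

$$\hat H_2\hat\Lambda^2=J\hat P+D\hat B_6+\mathcal O_8+\gamma\mathcal O_6+h\mathcal O_4 .$$

Take matrix elements and average over $[u,u+T_0]$. The last four terms contribute $u^{-1}O(T_0^{-1}+u^{-1/3}+\tau_Q^{1/3})$, while $|[J\hat P]|\le Cu^{-1/2}\Delta J$. By (24), $\Delta J$ averages to at least $cu^{-1/2}$. This proves (c) and completes Theorem 1.

**Long rings.** We turn to Theorem 2, and constants now depend only on $K$. Fix a smooth odd periodic function $s$ with $s(\theta)=\theta$ for $|\theta|\le\pi/2$, and put $X=\sum_ls(\theta_l)$. If no bond has $\cos\theta_l<0$, then $X/2\pi$ is the winding number. By (6), a given bond has $\cos\theta_l<0$ with probability $P_u\le Ku^{-20}$.

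*Locality.* We need a Lieb-Robinson bound of the type known for oscillator lattices [13]. Lift the phases to the real line, work in the Heisenberg picture, and put $d_k(t)=\|[n_j(0),\phi_k(t)]\|$. The equation of motion and the inequality $\|[n,e^{i\theta}]\|\le\|[n,\theta]\|$ give

$$d_k(t)\le\delta_{jk}+\int_0^t(t-t')\,G\,(d_{k-1}+2d_k+d_{k+1})\,dt'.$$

Since $\partial_t^2e^{3u}\ge9Ge^{3u}$ and $2+2e<9$, we obtain $d_k\le e^{3u-|j-k|}$. Likewise, $p_k-hn_k(0)$ has norm at most $2u$, and its commutator with $n_j(0)$ is $O(e^{3u-|j-k|})$.

Every $n_j(0)$ annihilates the initial state. These estimates therefore bound the $\phi_j$-derivatives of the function $A(t)\Psi(0)$ for each observable $A$ used below. By Parseval's identity, that function is exponentially close to one that depends only on initial phases near the support of $A$. The initial phases are independent. Two such observables with zero mean and supports a distance $r$ apart thus obey

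$$|\langle A^\dagger B\rangle|\le Cu^2e^{3u-r/2}. \tag{25}$$

*The winding cannot be too small.* Put $c_r=\langle s(\theta_0)s(\theta_r)\rangle$ and $\sigma^2=\sum_rc_r=\langle X^2\rangle/N$. The means vanish by the symmetry $\phi\to-\phi$. Equation (25) gives $\sigma^2\le Cu$ and $\sum_rr^2|c_r|\le Cu^3$.

We use a slowly varying weight, as in the Mermin-Wagner argument [14]. Let $\omega_l$ rise linearly from zero to one over $q$ bonds, equal one on the next $q$ bonds, and fall to zero over $q$ more, with $N\ge4q$. For $Y=\sum_l\omega_ls(\theta_l)$,

$$\langle Y^2\rangle=\sigma^2\sum_l\omega_l^2-\tfrac12\sum_{r,l}c_r(\omega_l-\omega_{l+r})^2\le3q\sigma^2+Cu^3/q.$$

Except with probability $qP_u$, the sum over the plateau telescopes modulo $2\pi$. Then $e^{iY}=A^\dagger B$, where the unitaries $A$ and $B$ are supported on the two slopes. Each carries unit charge and so has zero mean. By (25),

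$$1-\tfrac12\langle Y^2\rangle\le{\rm Re}\langle e^{iY}\rangle\le2qP_u+Cu^2e^{3u-q/2}.$$

Take $q=\lceil C'u^3\rceil$ with $C'$ large. For large $u$ the right side is below $\frac12$, so $\langle Y^2\rangle\ge1$ and

$$\sigma(u)\ge cu^{-3/2}\qquad(N\ge4q). \tag{26}$$

*The winding freezes.* Put $\pi_l=p_{l+1}-p_l$. Because $\sum_l\pi_l=0$,

$$DX=\sum_lF_l,\qquad F_l=\big(s'(\theta_l)-1\big)\pi_l-ihs''(\theta_l).$$

The forces are bounded and $h\le1$, so $\|\pi_l\Psi\|\le Cu$ and $\|\pi_l^2\Psi\|\le Cu^2$. The coefficients of $F_l$ vanish unless $\cos\theta_l<0$. One integration by parts then gives $\|F_l\Psi\|^2\le Cu^2P_u^{1/2}\le Cu^{-8}$.

Each $F_l$ has zero mean. Use the last bound for pairs of bonds closer than $8u$, and (25) for the other pairs. This gives $\|(DX)\Psi\|\le C\sqrt N\,u^{-7/2}$, and so

$$|\sigma(u)-\sigma(u_1)|\le Cu_1^{-5/2}\qquad(u_1\le u\le U). \tag{27}$$

Fix $u_1$ so large that the right side of (27) is less than half the lower bound (26) at $u_1$. Then $c\le\sigma(u)\le C$ on $[u_1,U]$ for all $N\ge C$.

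Finally, $|\sin\theta-s(\theta)|\le C(1-\cos\theta)^{3/2}$, so (6) gives $\|(J-X)\Psi\|\le CNu^{-1/2}$. This is below half of $\|X\Psi\|$ once $u\ge CN$. Since $\langle J\rangle=0$, Theorem 2 follows.

**Concluding remarks.** The adiabatic-impulse argument correctly describes the phase oscillations about a twisted state. It fails for the current because the phase differences around a loop add up to an integer multiple of $2\pi$. The part of $J$ linear in those differences is a winding number, which adiabatic compression cannot shrink. The phonons enter only at second or third order. The three-site ring without flux traps no winding, yet $M$ keeps a record of $\tau_Q$ however far the ramp is continued.

The results have the following limits.

- The constants in Theorem 1 depend on $N$ and $\Phi$.
- The upper bounds in (b)–(d) contain a power of $\ln(1/\tau_Q)$, which we have not shown to be necessary.
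- The cases $N=4$, $\Phi=0$ and $N=3$, $|\Phi|=\pi/2$, where a second twisted state is marginal, remain open.
- We have not proved (6) with $K$ independent of $N$. The Gaussian phase statistics reported in Ref. [6] suggest that it holds for $u\lesssim N^3$.
- All statements concern fast quenches in the quantum phase model.

Rings of three coupled condensates have been realized [15]. In the Josephson regime, Theorem 1 predicts that the exponent of $1/\tau_Q$ in $\Delta J$ changes from $1/2$ to $1/3$ when a flux is applied to such a ring, and drops to zero when the flux exceeds $\pi/2$.
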